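\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Density of Trajectories and Blowup for the Navier--Stokes Equations with Slowly Varying Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier--Stokes equations on $\R^3$ with ill-prepared data
$$u_0^\eps(x)=\big(v_0^h(x_h,\eps x_3),\ \eps^{-1}v_0^3(x_h,\eps x_3)\big),$$
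where $v_0$ is small and analytic in $x_3$. On $\mathbb T^2\times\R$ such data generate global smooth solutions, by a theorem of Chemin, Gallagher and Paicu. We prove that on $\R^3$ their trajectories, after rescaling, come arbitrarily close to every divergence free field, and even to every compact family of such fields. It follows that some of them blow up under an arbitrarily small smooth force. Some of them blow up with no force at all, provided that there is a nonzero backward discretely self-similar solution vanishing at spatial infinity. A discretely self-similar blowup was recently announced by Alp\"oge and Buckmaster. Granting such a profile, the theorem of Chemin, Gallagher and Paicu is false in the whole space.
\end{abstract}

\section{Introduction}
We are concerned with the system
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla P=0,& x\in\R^3,\ t>0,\\
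\dv u=0,\qquad u(0)=u_0,
\end{array}\right.
\end{equation}
for a velocity $u=(u^h,u^3)$ and a pressure $P$. It is invariant under $u\mapsto\eps u(\eps^2t,\eps x)$.

Data that are small in a scale invariant space give global smooth solutions; see Leray \cite{Le}, Fujita and Kato \cite{FK}, and Koch and Tataru \cite{KT}. All these spaces embed in $\dot B^{-1}_{\infty,\infty}$. A much studied family of data that is large in $\dot B^{-1}_{\infty,\infty}$ is
\begin{equation}\label{data}
u_0^\eps(x)=\big(v_0^h(x_h,\eps x_3),\ \eps^{-1}v_0^3(x_h,\eps x_3)\big),\qquad x_h=(x_1,x_2).
\end{equation}
For horizontally periodic flows one has the following result.

\begin{thm}[Chemin--Gallagher--Paicu \cite{CGP}]\label{tCGP}
For each $\rho>0$ there are $\eta,\eps_0>0$ with this property. If $\dv v_0=0$, $\|e^{\rho|D_3|}v_0\|_{H^4}\le\eta$ and $0<\eps<\eps_0$, then the solution on $\mathbb T^2\times\R$ with datum \eqref{data} is global and smooth.
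\end{thm}

The proof uses the absence of small nonzero horizontal frequencies, and it is natural to ask whether the theorem holds on $\R^3$. Chen, Han and Lei \cite{CHL} obtained whole space versions, under a low frequency condition, in dimension $n\ge4$, and in dimension three for the dissipation $(-\Delta)^{s/2}$ with $1\le s<2$. They left the classical three dimensional equations open. We show that on $\R^3$ the hypothesis of Theorem \ref{tCGP} puts essentially no restriction on the later behavior of the flow.

Fix $\rho,\eta>0$ and an integer $m\ge2$, all arbitrary. Let $H^m_\sigma$ be the space of real divergence free fields in $H^m(\R^3)$, and let $\cF$ consist of those whose Fourier transform lies in $C_c^\infty(\R^3\setminus\{0\})$. Our profiles belong to $\cF$ and satisfy
\begin{equation}\label{small}
\|e^{\rho|D_3|}v_0\|_{H^m}+\sup_{t>0}\,t\,\|e^{t\Delta_h}e^{\rho|D_3|}v_0^3\|_{L^\infty}\le\eta .
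\end{equation}

\begin{thm}\label{tA}
Let $K\subset H^m_\sigma$ be compact and let $\delta>0$. There are $T\in(0,\delta)$ and $\eps_0>0$ such that for every $\eps\in(0,\eps_0)$ the following holds. To each $b\in K$ one can assign, continuously in $b$, a profile $v_0\in\cF$ satisfying \eqref{small} such that the solution $u^\eps$ of \eqref{NS} with datum \eqref{data} is smooth on $[0,\eps^{-2}T]$ and
$$\big\|\eps^{-1}u^\eps(\eps^{-2}T,\eps^{-1}\,\cdot\,)-b\big\|_{H^m}<\delta .$$
\end{thm}

Together with the forced blowup theorem of OpenAI \cite{OA}, in the form proved by Lei and Ren \cite{LR}, this gives singularities.

\begin{thm}\label{tB}
For every sufficiently small $\eps>0$ there are a profile $v_0\in\cF$ satisfying \eqref{small} and a smooth force $f^\eps(t,x)=G(t,x_h,\eps x_3)$, compactly supported in time, with
$$\|G\|_{L^1_t(H^m)}+\|f^\eps\|_{L^1_t(\dot H^{1/2})}\le\eta,$$
such that the strong solution with datum \eqref{data} and force $f^\eps$ becomes unbounded in finite time.
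\end{thm}

The force can be removed under the following hypothesis.

\medskip
\noindent\textbf{(H)} \emph{There is a nonzero mild solution $\mathcal U\in C((-\infty,0);C_0(\R^3))$ of the unforced equations such that $\mathcal U(t,x)=\beta Q^{T}\mathcal U(\beta^2t,\beta Qx)$ for some $\beta>1$ and $Q\in O(3)$.}
\medskip

Here $C_0$ denotes continuous functions tending to zero at infinity. We assume no decay rate and no stability, and $Q=I$ is allowed.

\begin{thm}\label{tC}
Assume {\rm(H)}. For every sufficiently small $\eps>0$ there is a profile $v_0\in\cF$ satisfying \eqref{small} such that the solution of the unforced problem \eqref{NS} with datum \eqref{data} becomes unbounded in finite time. In particular, Theorem \ref{tCGP} fails on $\R^3$.
\end{thm}

\begin{rem}
1) Alp\"oge and Buckmaster \cite{AB} have announced unforced blowup through a backward discretely self-similar profile. We know this work only from the report in \cite{LR}, so we have isolated the property we need and stated Theorem \ref{tC} as an implication. Theorems \ref{tA} and \ref{tB} do not use (H).

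2) Independently of (H), Theorem \ref{tA} shows that a whole space version of Theorem \ref{tCGP} would imply global regularity for a dense set of arbitrarily large data in $H^m_\sigma$. This set is also open, by \cite{GIP}.

3) The proofs give Schwartz data with $\|u_0^h\|_{H^m}$ arbitrarily small and the same three conclusions. Thus, under (H), smallness of two components of the datum does not imply global regularity. It does when it is measured against an exponential of the third component \cite{PZp}.

4) The profile depends on $\eps$, as the quantifiers in Theorem \ref{tCGP} allow. Also, setting $n=3$, $s=2$ in the hypothesis of \cite{CHL} gives smallness in an anisotropic space $\dot B^{2/p-2,1/2}_{p,1}$ with $p<2$. The second term of \eqref{small} has the same horizontal scaling but is weaker. We do not decide whether that stronger condition is sufficient for regularity.
\end{rem}

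The positive results on $\R^3$ concern smaller amplitudes. Chemin and Gallagher \cite{CG} treated the well-prepared data $(v_0^h+\eps w_0^h,w_0^3)(x_h,\eps x_3)$. Paicu and Zhang \cite{PZ,PZ2} treated \eqref{data} multiplied by a positive power of $\eps$. We know of no earlier result producing a singularity from the class of Theorem \ref{tCGP}.

\textbf{Main ideas of the proof.}

\textbf{Step 1.} Reduction by scaling. Put
$$\|u\|_*=\|e^{\rho|D_3|}u^h\|_{H^m}+\sup_{t>0}t\|e^{t\Delta_h}e^{\rho|D_3|}u^3\|_{L^\infty},\qquad \cD=\{u\in\cF:\|u\|_*<\eta/2\}.$$
If $u_0\in\cD$, then $\eps u_0(\eps x)$ has the form \eqref{data} with
\begin{equation}\label{profile}
v_0(x)=\big(\eps u_0^h(\eps x_h,x_3),\ \eps^2u_0^3(\eps x_h,x_3)\big)\in\cF .
\end{equation}
For $\eps\le1$ we have $\|v_0\|_*\le\|u_0\|_*$ and $\|e^{\rho|D_3|}v_0^3\|_{H^m}\le\eps\|e^{\rho|D_3|}u_0^3\|_{H^m}$. So \eqref{small} holds for small $\eps$, and it suffices to work with data in $\cD$. This step is not available on $\mathbb T^2\times\R$.

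\textbf{Step 2.} A vertical shear as an amplifier. Add to a field $b$ a localized version of $\Lambda N^2\sin(Nx_1)e_3$. This costs only $O(\Lambda)$ in $\|\cdot\|_*$. The shear dies out after a time of about $N^{-2}$, and as $N\to\infty$ it leaves behind $\cT b$, where $\cT$ is a \emph{linear} Fourier multiplier, however large $b$ is.

\textbf{Step 3.} Control of the shear. Its Reynolds number is of order $N$, and $b$ creates a perturbation of size $N$. We absorb this perturbation into the phase of the shear. The remaining equation loses one derivative, which we recover with a decreasing radius of analyticity as in \cite{Ch,CGP}.

\textbf{Step 4.} Iteration. We have $\cT=I+\Lambda^2\cE+O(\Lambda^3)$, and $\cE$ has a positive eigenvalue on an open cone of frequencies. A lacunary sum of $\tau/\Lambda^2$ shears still costs $O(\Lambda)$ but acts like $e^{\tau\cE}$. So any field in the expanding eigenspace can be grown from an arbitrarily small seed.

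\textbf{Step 5.} The other directions are generated by the Reynolds stresses of wave packets taken from this eigenspace.

\textbf{Step 6.} Exact blowup. Being close to a singular solution does not force a singularity. However, the profile in (H) has a stable manifold of finite codimension. Since we approximate whole families, Brouwer's theorem gives an exact intersection with this manifold.

Several ingredients have a history. The long wave instability of sinusoidal shear goes back to Meshalkin and Sinai \cite{MS}; see \cite{DF} for its description as a negative eddy viscosity and \cite{CDMV} for a recent rigorous treatment. The transfer from high to low frequencies in Step 5 is that of Bourgain and Pavlovi\'c \cite{BP}, and it is used to produce prescribed flows in \cite{CP,Pa,CH}. Enlarging a reachable subspace one direction at a time comes from control theory \cite{AS}. Topological selection of unstable modes is standard in blowup constructions, see for instance \cite{MRRS}. Density of the range of the periodic solution operator, with no constraint on the data, is the Bardos--Tartar problem \cite{CFKM}, recently solved in two dimensions in \cite{BLT}.

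Section 2 introduces the function spaces and proves the lemma used in Step 5. Section 3 carries out Steps 2 and 3, and Section 4 analyzes $\cT$. The theorems are proved in Section 5.

\section{Function spaces and preliminary lemmas}
We write $f(x)=\int\hat f(k)e^{ik\cdot x}dk$ and call the support of $\hat f$ the spectrum of $f$. The Leray projector is $\PP$, with symbol $\PP_k$. Let $W$ be the Banach algebra with norm $\|f\|_W=\|\hat f\|_{L^1}+\|\hat f\|_{L^2}$. Then $H^2\subset W\subset C_0\cap L^2$ and
\begin{equation}\label{bil}
\|e^{t\Delta}\PP\dv(f\otimes g)\|_W\le Ct^{-1/2}\|f\|_W\|g\|_W .
\end{equation}
The usual fixed point argument defines the local flow $S(t)$ of \eqref{NS} on the space $W_\sigma$ of real divergence free fields in $W$. We use three standard facts.
\begin{itemize}
\item If $S(t)$ is defined on a compact subset of $W_\sigma$, it is defined and uniformly continuous on a neighborhood of it. For $t>0$ this also holds with values in $H^m$.
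\item As $t\to0$, $S(t)b\to b$ in $H^m$, uniformly on compact subsets of $H^m_\sigma$.
\item A solution remains smooth, with values in every $H^m$, as long as it is bounded in $L^\infty$.
\end{itemize}

\begin{defn}
A \emph{family} is a continuous map $b$ from a compact metric space $K$ to $W_\sigma$. It is \emph{finite dimensional} if its values lie in a finite dimensional subspace of $\cF$. It is \emph{attainable} if for every $\delta>0$ there are $t\in[0,\delta)$ and a finite dimensional family $u_0:K\to\cD$ such that $S(t)u_0$ is defined and $\sup_K\|S(t)u_0-b\|_W<\delta$.
\end{defn}

The first fact above gives a closure property:
\begin{equation}\label{closure}
\begin{gathered}
\text{if the $b_n$ are attainable, $t_n\to0$, and $S(t_n)b_n\to b$ uniformly on $K$,}\\
\text{then $b$ is attainable.}
\end{gathered}
\end{equation}
The case $t_n=0$ is included.

\begin{lem}\label{packet}
Let $\xi,e$ be orthogonal unit vectors. Let $\pi(k)$ be a smooth, even, real matrix symbol on a conic neighborhood of $\pm\xi$, homogeneous of degree $0$, with range in $k^\perp$ and $\pi(\xi)e=e$. For a real function $\varphi$ with $\hat\varphi\in C_c^\infty$, put
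$$w_M=\pi(D)\big(M\varphi\,e\cos(M\xi\cdot x)\big),\qquad t_M=4M^{-2}\log M .$$
Then for $b\in\cF$, as $M\to\infty$,
$$S(t_M)(b+w_M)\longrightarrow b-\tfrac14\PP\big(e\,(e\cdot\nabla)\varphi^2\big)\quad\text{in }W,$$
uniformly for $(b,\varphi)$ in a bounded subset of a finite dimensional space.
\end{lem}
\begin{proof}
Let $s=M^2t$ and $w=e^{t\Delta}w_M$. On the spectrum of $w$ we have $k=\pm M\xi+O(1)$. Hence, with errors measured in $W$,
$$w=Me^{-s}\varphi\,e\cos(M\xi\cdot x)+O(e^{-s/2}).$$
Since $e\cdot\xi=0$, we can write $\dv(w\otimes w)=f_0+f_1$, where $f_0$ has spectrum in a fixed ball, $f_1$ has spectrum in $\{|k|\ge M\}$, and
$$f_0=\tfrac12M^2e^{-2s}e\,(e\cdot\nabla)\varphi^2+O(Me^{-s}),\qquad f_1=O(M^2e^{-s}).$$
The contribution of $f_1$ to
$$z_0(t)=e^{t\Delta}b-\int_0^te^{(t-t')\Delta}\PP(f_0+f_1)\,dt'$$
is $O(se^{-s})$. So $z_0$ is bounded in $W$ uniformly in $M$, and $z_0(t_M)$ tends to the stated limit. By \eqref{bil}, the field $z=S(t)(b+w_M)-w$, viewed as a function of $s$, satisfies
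$$\|z(s)-z_0(s)\|_W\le C\int_0^s(s-s')^{-1/2}\big(e^{-s'/2}\|z\|_W+M^{-1}\|z\|_W^2\big)\,ds' .$$
For large $M$, the singular Gronwall lemma and a continuity argument show that $z$ exists and is uniformly bounded for $s\le4\log M$. At $s=4\log M$ the right side is then $O(s^{-1/2}+s^{1/2}M^{-1})$, and $\|w\|_W=O(M^{-1})$.
\end{proof}

We next define two-scale spaces. Given $N$, put
$$\nu=N^{-2},\qquad s_N=(\log N)^2,\qquad \nabla_N=\nabla+Ne_1\partial_y,\qquad\Delta_N=\nabla_N\cdot\nabla_N .$$
These operators act on functions $f(s,x,y)=\sum_{j\in\mathbb Z}f_j(s,x)e^{ijy}$ with $0\le s\le s_N$. The symbols $\nabla,\Delta,\dv$ always refer to $x$ alone. We write $\bar f=f_0$ and $\tilde f=f-\bar f$. The operator $\partial_y^{-1}$ divides $f_j$ by $ij$ for $j\ne0$ and annihilates $f_0$. The projector $\PP_N$ has symbol $\PP_{k+Nje_1}$. Under the substitution $y=Nx_1$, the operators $\nabla_N$ and $\PP_N$ become $\nabla$ and $\PP$.

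For a parameter $\lambda\ge1$ let
$$\gamma(s)=(1+s)^{-2},\qquad\omega=\lambda(1+|k|)+|j|,\qquad f_j^\sharp(s,k)=e^{\omega/(1+s)}|\hat f_j(s,k)| .$$
With $[G]=\sum_j(\|G_j\|_{L^1_k}+\|G_j\|_{L^2_k})$, define
\begin{gather*}
\|f\|_\cX=\Big[\sup_sf^\sharp\Big]+\Big[\omega\int_0^{s_N}\gamma f^\sharp\,ds\Big],\qquad
\|f\|_\cY=\Big[\int_0^{s_N}f^\sharp\,ds\Big],\\
\|c\|_\cM=\sum_j\int\sup_se^{(\lambda|k|+|j|)/(1+s)}|\hat c_j(s,k)|\,dk .
\end{gather*}
In $\cM$, functions independent of $x$ are allowed and count as Dirac masses at $k=0$. Thus $\cM$ is a Banach algebra with unit, and $\|f\|_\cM\le\|f\|_\cX$.

\begin{lem}\label{spaces}
The following hold with an absolute constant $C$.

{\rm(i)} If $(\partial_s-\nu\Delta_N)f=G$ and $f(0)=0$, then $\|f\|_\cX\le2\|G\|_\cY$.

{\rm(ii)} $\lambda\|\gamma cf\|_\cY+\lambda\|\gamma c\nabla f\|_\cY+\|\gamma c\,\partial_yf\|_\cY\le C\|c\|_\cM\|f\|_\cX$.

{\rm(iii)} If $(\partial_s-\nu\Delta)\zeta=\bar f$ and $\zeta(0)=0$, then $\|\gamma\zeta\|_\cX+\|\gamma\nabla\zeta\|_\cX\le C\lambda^{-1}\|f\|_\cX$.
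\end{lem}
\begin{proof}
The symbol of $-\Delta_N$ is nonnegative, so $\partial_sf^\sharp+\gamma\omega f^\sharp\le G^\sharp$. Integration in $s$ gives (i). For (ii), use $\omega(j+j',k+k')\le\omega(j,k)+\lambda|k'|+|j'|$, take the supremum in time on $c$ and the time integral on $f$, and apply Young's inequality. For (iii), since $\gamma$ decreases,
$$\partial_s(\gamma\zeta)^\sharp+\gamma\omega(\gamma\zeta)^\sharp\le\gamma\bar f^{\,\sharp}.$$
Multiply by $1+|k|\le\omega/\lambda$ and integrate.
\end{proof}

\section{Estimates for the two-scale system}
Fix $\Lambda\in(0,1]$ and put $\alpha(s)=\Lambda e^{-s}$. Let $J$ be the antisymmetric matrix $Jv=v^1e_3-v^3e_1$. Fix a real function $\chi$ with $\hat\chi\in C_c^\infty(\{|k|<1\})$ and $\chi(0)=1$. The localized shear is
\begin{equation}\label{shear}
\begin{gathered}
U_N=J\nabla\psi_N\in\cF,\qquad\psi_N=-\Lambda Na_0\cos(Nx_1),\\
a_0(x)=\chi(\kappa x_h,\kappa^3x_3),\qquad\kappa=N^{-2m-10}.
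\end{gathered}
\end{equation}
The anisotropic cutoff satisfies
\begin{equation}\label{cutoff}
\|\hat a_0\|_{L^1}\le C,\qquad\|a_0\|_W\le C\kappa^{-5/2},\qquad\|\partial_3a_0\|_W\le C\kappa^{1/2}.
\end{equation}

The effect of $U_N$ on a field $b\in\cF$ is described by the linear system
\begin{equation}\label{limit}
(\partial_s-\partial_y^2)r=-\alpha\,\PP_\infty\cL(r,\zeta),\qquad\partial_s\zeta=\bar r^1,\qquad(r,\zeta)|_{s=0}=(b,0),
\end{equation}
where
\begin{equation}\label{L}
\cL(r,\zeta)=\sin y\,\big(\partial_3r-J\nabla\bar r^1-2\partial_1\zeta\,e_3\big)-\cos y\,(\partial_y^{-1}\dv r)\,e_3-\alpha\sin^2y\;J\nabla\partial_3\zeta .
\end{equation}
Here $\PP_\infty$ acts as $\PP$ on the mode $j=0$ and as $\Pi=I-e_1\otimes e_1$ on the other modes.

This system decouples in $k$. In the norm $\sum_je^{2|j|}|\hat r_j(k)|$, and for bounded $k$, the right side of the first equation is at most $C\Lambda e^{-s}(1+s)$ times the supremum of $r$ on $[0,s]$. So the Picard series converges uniformly for $s\ge0$. Its terms are polynomials in $k$ and the entries of $\PP_k$, and the bound also holds for complex values of these variables. The solution, denoted $(r_\infty,\zeta_\infty)$, is therefore smooth in $k\ne0$. In this norm $r_\infty$ and its first $k$-derivatives are bounded uniformly in $s$. As $s\to\infty$, the part $\tilde r_\infty$ tends to zero and $\bar r_\infty$ converges. We define
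$$\cT b=\lim_{s\to\infty}\bar r_\infty(s).$$
This is a Fourier multiplier from $\cF$ to $\cF$. Its symbol $\cT(k)$ acts on $k^\perp$ and is smooth for $k\neq0$.

The key lemma is the following.

\begin{lem}\label{key}
Let $t_N=\nu s_N$. Uniformly for $b$ in a bounded subset of a finite dimensional subspace of $\cF$, the solution with datum $b+U_N$ exists on $[0,t_N]$ for large $N$, and
$$\|S(t_N)(b+U_N)-\cT b\|_W\longrightarrow0\qquad(N\to\infty).$$
\end{lem}

\subsection{The equation for the remainder}
We look for $u(t,x)=(V+r)(N^2t,x,Nx_1)$ with $\nabla_N\cdot r=0$. It is enough to solve
\begin{equation}\label{req}
(\partial_s-\nu\Delta_N)r=-\PP_NF,\qquad r(0)=b,
\end{equation}
where $\nabla_N\cdot V=0$, $V(0,x,Nx_1)=U_N(x)$, and
$$F=(\partial_s-\nu\Delta_N)V+\nu(V+r)\cdot\nabla_N(V+r).$$
We let the shear $V$ depend on $r$ through its phase. Define $\zeta(s,x)$ and $a(s,x)$ by
\begin{equation}\label{zeta}
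(\partial_s-\nu\Delta)\zeta=\bar r^1,\quad\zeta(0)=0,\qquad\qquad
\partial_sa=\nu\Delta a+2iN^{-1}\partial_1a,\quad a(0)=a_0 .
\end{equation}
Thus $\hat a=e^{-s(\nu|k|^2+2k_1/N)}\hat a_0$, and $a$ obeys \eqref{cutoff} for $s\le s_N$. Put
\begin{gather*}
\theta=y-\zeta/N,\qquad\mathsf c+i\mathsf s=ae^{i\theta},\qquad\psi=-N\alpha\,\mathsf c,\qquad V=J\nabla_N\psi,\\
g=\nabla\zeta,\qquad E=J(e_1-\nu g)=e_3-\nu Jg,\qquad h=2g^1-\nu|g|^2 .
\end{gather*}
Then $\nabla_N\theta=N(e_1-\nu g)$, so that $E\cdot\nabla_N\theta=0$ and $\nu|\nabla_N\theta|^2=1-\nu h$. From \eqref{zeta} we find
\begin{align*}
V&=N^2\alpha\,\mathsf s\,E-N\alpha\operatorname{Re}(e^{i\theta}J\nabla a),\\
(\partial_s-\nu\Delta_N)\psi&=-\alpha\bar r^1\mathsf s+N^{-1}\alpha h\,\mathsf c+2\nu\alpha\operatorname{Im}(e^{i\theta}g\cdot\nabla a).
\end{align*}
Write $\equiv$ for equality up to terms containing an $x$-derivative of $a$. Then
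\begin{align*}
(\partial_s-\nu\Delta_N)V&\equiv-\alpha\mathsf c\,N\bar r^1E-\alpha\mathsf s\,(J\nabla\bar r^1+hE)+N^{-1}\alpha\mathsf c\,J\nabla h,\\
\nu\,r\cdot\nabla_NV&\equiv\alpha\mathsf c\,(Nr^1-N^{-1}r\cdot g)E-\nu\alpha\mathsf s\,J(r\cdot\nabla)g,\\
\nu V\cdot\nabla_Nr&\equiv\alpha\mathsf s\,(E\cdot\nabla r+N^{-1}g^3\partial_yr),\\
\nu V\cdot\nabla_NV&\equiv-\alpha^2\mathsf s^2J(E\cdot\nabla)g .
\end{align*}
The two terms of order $N$ add up to $\alpha\mathsf c\,N\tilde r^1E$. The constraint $\nabla_N\cdot r=0$ gives $N\tilde r^1=-\partial_y^{-1}\dv r$, which contains no large factor. We therefore define, for arbitrary $r$,
\begin{equation}\label{F}
\begin{split}
F(r)={}&\alpha\mathsf s\,\big[E\cdot\nabla r-J\nabla\bar r^1-hE+N^{-1}g^3\partial_yr-\nu J(r\cdot\nabla)g\big]\\
&+\alpha\mathsf c\,\big[-(\partial_y^{-1}\dv r)E-N^{-1}(r\cdot g)E+N^{-1}J\nabla h\big]\\
&-\alpha^2\mathsf s^2J(E\cdot\nabla)g+\nu\,r\cdot\nabla r+N^{-1}r^1\partial_yr+F_a(r),
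\end{split}
\end{equation}
where $F_a$ collects the terms omitted above. Any solution of \eqref{req} with $F=F(r)$ satisfies $\nabla_N\cdot r=0$, and hence yields a solution of \eqref{NS}.

\subsection{Existence and convergence}
Write $F(r)=\alpha\cL_a(r,\zeta)+\mathcal R(r)$, where $\cL_a$ is \eqref{L} with $\cos y$ and $\sin y$ replaced by the real and imaginary parts of $ae^{iy}$.

\emph{The linear part.} If $\lambda\kappa\le1$, the coefficients of $\cL_a$ are bounded in $\cM$ by an absolute constant. Since $\alpha\le C\gamma^2$, Lemma \ref{spaces} (ii) and (iii) give
$$\|\alpha\cL_a(r,\zeta)\|_\cY\le C_0\lambda^{-1}\|r\|_\cX$$
with $C_0$ absolute. We fix $\lambda=\max(1,8C_0)$.

\emph{The remainder.} Let $r$ range over a ball of $\cX$ whose radius is independent of $N$. By Lemma \ref{spaces} (iii), $\zeta$ and $g$ are $O(s_N^2)$ in $\cX$. By the power series, $e^{\pm i\zeta/N}-1$ is $O(s_N^2/N)$ in $\cM$, and so is its Lipschitz constant as a function of $r$.

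Each term of $\mathcal R-F_a$ carries a factor $N^{-1}$ or a factor $e^{\pm i\zeta/N}-1$. Otherwise it is a product of boundedly many factors taken from $\alpha$, $a$, its conjugate, $e^{\pm iy}$, $e^{\pm i\zeta/N}$, $r$ and $g$, and of \emph{at most one} first derivative of $r$ or $g$. Here $\partial_y^{-1}\dv r$ counts as a first derivative. Each term contains at least one factor $r$ or $g$, differentiated or not. We apply Lemma \ref{spaces} (ii) to the differentiated factor, if there is one, and use $\gamma^{-1}\le(1+s_N)^2$. It follows that $\mathcal R-F_a:\cX\to\cY$ has size and Lipschitz constant $O(s_N^C/N)$ on the ball.

The terms of $F_a$ also contain at most one first derivative of $r$ or $g$. Each has a numerical factor $O(N^3)$ and a derivative of $a$, which is $O(\kappa)$ in $\cM$. So the Lipschitz constant of $F_a$ is $O(N^3s_N^C\kappa)$. At $r=0$ we have $\zeta=0$ and
$$F_a(0)=\nu V\cdot\nabla_NV=\nu\big(-\partial_3\psi\,(\partial_1+N\partial_y)V+V^3\partial_3V\big).$$
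Every term here contains $\partial_3a$ or one of its derivatives, so \eqref{cutoff} gives $\|F_a(0)\|_\cY\le CN^3\kappa^{1/2}$. Altogether, for large $N$,
\begin{equation}\label{R}
\|\mathcal R(r)\|_\cY\le N^{-1/2},\qquad\|\mathcal R(r)-\mathcal R(r')\|_\cY\le N^{-1/2}\|r-r'\|_\cX
\end{equation}
on the ball.

\emph{The fixed point.} Let $\Phi(r)$ be the solution of \eqref{req} with right side $-\PP_NF(r)$. The norm $\|r_\infty\|_\cX$ is bounded independently of $N$. By Lemma \ref{spaces} (i), the choice of $\lambda$ and \eqref{R}, the map $\Phi$ has Lipschitz constant at most $1/2$ on the unit ball centered at $r_\infty$.

The difference $\Phi(r_\infty)-r_\infty$ vanishes at $s=0$. Applying $\partial_s-\nu\Delta_N$ to it gives
$$(\nu\Delta_N-\partial_y^2)r_\infty+\alpha\PP_\infty\cL(r_\infty,\zeta_\infty)-\alpha\PP_N\cL_a(r_\infty,\zeta)-\PP_N\mathcal R(r_\infty),$$
where $\zeta$ is determined from $r_\infty$ by \eqref{zeta}. Recall that $\hat r_\infty$ has fixed compact support in $k$, is Lipschitz in $k$, and decays like $e^{-2|j|}$. On this support:
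\begin{itemize}
\item the symbol of $\nu\Delta_N-\partial_y^2$ is $O((1+|j|)/N)$;
\item the symbol of $\PP_N-\PP_\infty$ is $O(1/N)$;
\item $\zeta-\zeta_\infty=O(\nu s_N^2)$;
\item replacing $a$ by $1$ causes an error $O(\kappa s_N)$, because $\hat a$ is bounded in $L^1$, is supported in $|k|\le\kappa$, and has integral $1+O(\kappa)$.
\end{itemize}
With \eqref{R} we obtain $\|\Phi(r_\infty)-r_\infty\|_\cX\le CN^{-1/2}$. Hence $\Phi$ has a real fixed point $r$ with $\|r-r_\infty\|_\cX\le CN^{-1/2}$.

The corresponding $u$ is a smooth solution of \eqref{NS} in $C([0,t_N];W_\sigma)$ with datum $b+U_N$, so it equals $S(t)(b+U_N)$. After the substitution $y=Nx_1$, the $W$ norm of $r-r_\infty$ is at most its $\cX$ norm, and $r_\infty(s_N)\to\cT b$ in $W$. Finally, by \eqref{cutoff}, the $W$ norm of $V(s_N)$ is at most $CN^2\kappa^{-5/2}e^{-(\log N)^2}$, which tends to zero. All constants are uniform on the given set of $b$. This proves Lemma \ref{key}.\qed

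\section{Estimates for the multiplier $\cT$}
We need an expansion of $\cT$ at bounded frequencies. We also need a bound that is uniform in the horizontal frequency, because $\cT^{-1}$ will be applied to the shears themselves. For $k_3\ne0$ and $b=(b_1,b_2,b_3)\in\mathbb C^3$ put
$$|b|_k=\frac{|k|}{|k_3|}|b_h|+|b_3| .$$

\begin{lem}\label{mult}
{\rm(i)} There is an absolute constant $C_1\ge1$ such that
$$|\cT(k)b-b|_k\le C_1\Lambda|k_3|\,|b|_k\qquad\text{if }b\in k^\perp\text{ and }0<\Lambda|k_3|\le1 .$$
In particular $\cT(k)$ is invertible for all $k\neq0$ with $C_1\Lambda|k_3|\le1/2$.

{\rm(ii)} Uniformly on bounded sets of $k$, $\cT(k)=I+\Lambda^2\cE(k)+O(\Lambda^3)$, where
$$\cE(k)b=\frac{k_3}8\big(2b_1\,\mathbf p(k)-k_3b\big),\qquad\mathbf p(k)=\PP_k(k_3e_1+2k_1e_3).$$

{\rm(iii)} On the cone $\mathcal C=\{k_3\ne0,\ 6k_1^2<|k|^2\}$, the vector $\mathbf p(k)$ is an eigenvector of $\cE(k)$ with eigenvalue
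$$\mu(k)=\frac{k_3^2}8\Big(1-\frac{6k_1^2}{|k|^2}\Big)>0 .$$
\end{lem}
\begin{proof}
We work with \eqref{limit} at a fixed frequency $k$.

(i) We have $|k\cdot v|\le|k_3||v|_k$ and $|k|_k\le2|k|^2/|k_3|$, so $|\PP_kv|_k\le3|v|_k$. Also $|\Pi v|_k\le|v|_k$ and $|Jk|_k\le2|k|$. Let $\mathsf M(s)=\sup_{s'\le s}\sum_j|r_j(s')|_k$. Then
$$|k||\bar r^1|\le|k_3|\mathsf M,\qquad|k||\zeta|\le s|k_3|\mathsf M,\qquad\sum_j|k\cdot r_j|\le|k_3|\mathsf M .$$
Applying these to each term of \eqref{L}, and using $\alpha|k_3|\le1$, we get
$$\sum_j\big|(\alpha\PP_\infty\cL)_j\big|_k\le C\Lambda|k_3|e^{-s}(1+s)\,\mathsf M(s).$$
Gronwall's lemma gives $\mathsf M\le C|b|_k$, and the estimate follows by integration. If $C_1\Lambda|k_3|\le1/2$, the eigenvalues of $\cT(k)$ lie within $1/2$ of $1$. By continuity this includes $k_3=0$.

(ii) We compute the first terms of the Picard series. At order zero, $r=b$ and $\zeta=sb_1$. At order one, the mean $\bar r$ does not change and
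$$(\partial_s+1)\tilde r=-i\alpha\sin y\,\big(k_3\Pi b-(1+2s)k_1b_1e_3\big).$$
Hence, uniformly in $s$, $\bar r=b+O(\Lambda^2)$ and
$$\tilde r=-i\alpha\,q\sin y+O(\Lambda^2),\qquad q=sk_3\Pi b-(s+s^2)k_1b_1e_3 .$$
Since $k\cdot\Pi b=-k_1b_1$, we have $k\cdot q=-(2s+s^2)k_1k_3b_1$. Averaging the three terms of \eqref{L} in $y$ gives, up to $O(\Lambda^2(1+s))$,
\begin{align*}
\bar\cL&=\frac\alpha2\big[k_3q+(k\cdot q)e_3+sk_3b_1(k_1e_3-k_3e_1)\big]\\
&=\frac\alpha2\big[sk_3^2(b-2b_1e_1)-2(s+s^2)k_1k_3b_1e_3\big].
\end{align*}
Now $\cT b=b-\int_0^\infty\alpha\,\PP_k\bar\cL\,ds$, and $\int_0^\infty se^{-2s}ds=\int_0^\infty s^2e^{-2s}ds=\frac14$. The coefficient of $\Lambda^2$ is therefore
$$\tfrac18\PP_k\big[k_3^2(2b_1e_1-b)+4k_1k_3b_1e_3\big]=\cE(k)b .$$

(iii) The first component of $\mathbf p(k)$ is $k_3(1-3k_1^2/|k|^2)$, which is nonzero on $\mathcal C$. Substitution in the formula for $\cE$ gives the eigenvalue.
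\end{proof}

\section{Proof of the main results}
\subsection{Density of trajectories}
Let $Y_0$ be the space of all $b\in\cF$ whose spectrum lies in $\mathcal C$ and which satisfy $\hat b(k)\in\mathbb C\,\mathbf p(k)$.

\begin{lem}\label{grow}
Every finite dimensional family in $Y_0$ is attainable.
\end{lem}
\begin{proof}
Let $b:K\to Y_0$ be such a family and let $\delta>0$. All its spectra lie in one compact set $\Sigma\subset\mathcal C$. A field $f$ with spectrum in $\Sigma$ satisfies $\|f\|_*\le C_\Sigma\|\hat f\|_{L^\infty}$, since $t\int e^{-t|k_h|^2}dk_h=\pi$.

For $\tau>0$ and a large integer $L$, take $\Lambda=(\tau/L)^{1/2}$. By Lemma \ref{mult} (ii), $\cT(k)^{-L}\to e^{-\tau\cE(k)}$ uniformly on $\Sigma$ as $L\to\infty$. By (iii), $e^{-\tau\cE}\hat b=e^{-\tau\mu}\hat b$, and $\min_\Sigma\mu>0$. We may thus fix $\tau$ large, and then $L$ large, so that
\begin{equation}\label{seed}
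\sup_K\|\cT^{-L}b\|_*<\eta/4,\qquad C_1\Lambda R\le1/2,\qquad C_2\Lambda<\eta/8 .
\end{equation}
Here $R=1+\max_\Sigma|k_3|$, and $C_2=C_2(\rho,m,\chi)$ is the constant in \eqref{cost} below.

Define
$$w_0=b,\qquad w_l=\cT^{-1}w_{l-1}+U_{N_l}\quad(1\le l\le L).$$
These are finite dimensional families with spectra in $\{|k_3|\le R\}$, where $\cT$ is invertible. By Lemma \ref{key}, $S(t_{N_l})w_l\to w_{l-1}$ uniformly on $K$ as $N_l\to\infty$. Using the uniform continuity of the flow near the compact set $w_{l-1}(K)$, we choose $N_1,N_2,\dots$ successively, with $N_{l}\ge2N_{l-1}$ and $N_1$ as large as we wish, so that
$$t_{N_1}+\dots+t_{N_l}<l\delta/L,\qquad\sup_K\|S(t_{N_1}+\dots+t_{N_l})w_l-b\|_W<l\delta/L .$$

It remains to check that
$$w_L=\cT^{-L}b+\sum_{l=1}^L\cT^{-(L-l)}U_{N_l}$$
takes values in $\cD$. On the spectrum of $U_N$ we have $|k_3|\le\kappa^3$ and $N/2\le|k_h|\le|k|\le2N$. Also $|\hat U_N|_k\le2|k||\hat\psi_N|$. If $L\kappa^3\le1$, Lemma \ref{mult} (i) shows that $f=\cT^{-i}U_N$ satisfies $|\hat f|_k\le C|k||\hat\psi_N|$ for all $i\le L$, with $C$ absolute. That is,
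$$|\hat f^h|\le C|k_3||\hat\psi_N|,\qquad|\hat f^3|\le CN|\hat\psi_N| .$$
By \eqref{shear} and \eqref{cutoff},
$$\|e^{\rho|D_3|}f^h\|_{H^m}\le CN^{m+1}\kappa^{1/2}=CN^{-4},\qquad
t\|e^{t\Delta_h}e^{\rho|D_3|}f^3\|_{L^\infty}\le C\Lambda\,tN^2e^{-tN^2/4}.$$
Summing over the lacunary sequence $N_l$ gives
\begin{equation}\label{cost}
\Big\|\sum_{l=1}^L\cT^{-(L-l)}U_{N_l}\Big\|_*\le C_2(N_1^{-4}+\Lambda),
\end{equation}
with $C_2$ independent of $L$. By \eqref{seed}, $\|w_L\|_*<\eta/2$ once $N_1$ is large.
\end{proof}

\begin{lem}\label{all}
Every family in $W_\sigma$ is attainable.
\end{lem}
\begin{proof}
Let $\xi\in\mathcal C$ be a unit vector and $e=\mathbf p(\xi)/|\mathbf p(\xi)|$. Let $Y_e$ be the space of fields $\PP(e\,(e\cdot\nabla)f)$ with $f$ real and $\hat f\in C_c^\infty(\R^3\setminus\{0\})$. Suppose that $Y$ is a subspace of $\cF$ containing $Y_0$, and that all finite dimensional families in $Y$ are attainable. We claim that the same is true of $Y+Y_e$.

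A finite dimensional family in $Y+Y_e$ can be written $b+\PP(e\,(e\cdot\nabla)f)$, where $b\in Y$ and $f$ depend continuously on the parameter and range over finite dimensional spaces. Take orthonormal coordinates $(x',e\cdot x)$ and, for $\ell,\varkappa>0$, put
$$\phi=\chi(\varkappa x',\varkappa^3\,e\cdot x),\qquad\varphi=\ell\phi-2\ell^{-1}f .$$
Let $\pi(k)$ be the orthogonal projection on $\mathbf p(k)$. For large $M$ the packets $w_M$ of Lemma \ref{packet} form a finite dimensional family in $Y_0$, so $b+w_M$ is attainable. By that lemma and \eqref{closure}, so is $b-\frac14\PP(e\,(e\cdot\nabla)\varphi^2)$. Now
$$-\tfrac14\varphi^2=\phi f-\tfrac14\ell^2\phi^2-\ell^{-2}f^2 .$$
As in \eqref{cutoff}, $\|(e\cdot\nabla)\phi^2\|_W\le C\varkappa^{1/2}$. Also $\nabla(\phi f)\to\nabla f$ in $W$ as $\varkappa\to0$. Letting $\varkappa\to0$ and then $\ell\to\infty$ proves the claim, by \eqref{closure}.

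Starting from Lemma \ref{grow}, apply the claim with $\xi=e_3$ and then with $\xi=(1,0,3)/\sqrt{10}$. The corresponding vectors are $e=e_1$ and $e'=(3,0,-1)/\sqrt{10}$. The vectors $\PP_ke$ and $\PP_ke'$ span $k^\perp$ whenever $k_2\ne0$. Hence $Y_e+Y_{e'}$ contains every field in $\cF$ whose spectrum avoids the three planes $k_2=0$, $k\cdot e=0$ and $k\cdot e'=0$. These fields are dense in $W_\sigma$. By a partition of unity on $K$, every family is a uniform limit of finite dimensional families of such fields. We conclude by \eqref{closure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tA}]
Choose $\tau\in(0,\delta/2)$ so that $\|S(\tau)b-b\|_{H^m}<\delta/2$ for all $b\in K$. The inclusion $K\to W_\sigma$ is attainable by Lemma \ref{all}, and $S(\tau)$ is uniformly continuous from a $W$-neighborhood of $K$ to $H^m$. So there are $T\in(0,\delta)$ and a finite dimensional family $u_0:K\to\cD$ with
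\begin{equation}\label{dense}
\|S(T)u_0(b)-b\|_{H^m}<\delta\qquad(b\in K).
\end{equation}
The norms $\|e^{\rho|D_3|}u_0^3(b)\|_{H^m}$ are bounded on $K$. Hence the profiles \eqref{profile} satisfy \eqref{small} for all small $\eps$. The solution with datum \eqref{data} is $u^\eps(t,x)=\eps\,(S(\eps^2t)u_0)(\eps x)$, and the theorem follows from \eqref{dense}.
\end{proof}

\subsection{Blowup with a small force}
We use the following result (\cite{OA}; see \cite[Section 1.1]{LR}). There are a force $f_*\in C_c^\infty(\R^3\times(0,\infty))$ and a smooth solution $(u_*,P_*)$ of the forced equations on $\R^3\times[0,1)$, supported in a fixed compact set of space, such that $\|u_*(t)\|_{L^\infty}\to\infty$ as $t\to1$.

\begin{proof}[Proof of Theorem \ref{tB}]
Let $\delta\in(0,1)$. Choose $t_0<1$, and cut off $f_*$ smoothly after time $1$, so that $\int_{t_0}^\infty\|f_*\|_{H^m}dt<\delta$. By \eqref{dense} with $m+1$ in place of $m$, there are $u_0\in\cD$ and $T>0$ with $S(T)u_0$ as close as we wish to $u_*(t_0)$ in $H^{m+1}$. Put
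$$u_1(t)=S(T+t)u_0,\qquad u_2(t)=u_*(t_0+t),\qquad d=u_1-u_2 .$$
By the local theory we can arrange that $\|d\|_{H^{m+1}}\le\delta$ on some interval $[0,\tau]$ with $\tau<1-t_0$.

Let $\vartheta(t)$ be smooth and nonincreasing, equal to $1$ near $0$ and to $0$ for $t\ge\tau/2$. Define $u(t)=S(t)u_0$ for $t\le T$, and $u(T+t)=\vartheta u_1+(1-\vartheta)u_2$ for $t\ge0$. Then $u$ solves the forced equations. Its force $f$ vanishes up to time $T$, and
$$f(T+t)=(1-\vartheta)f_*(t_0+t)+\vartheta'd-\vartheta(1-\vartheta)\,d\cdot\nabla d .$$
So $f$ is smooth and $\|f\|_{L^1_t(H^m)}\le C\delta$, while $u$ becomes unbounded at time $T+1-t_0$.

The rescaled solution $\eps u(\eps^2t,\eps x)$ has datum \eqref{data} with profile \eqref{profile}. Its force $f^\eps=\eps^3f(\eps^2t,\eps x)$ has the same $L^1_t(\dot H^{1/2})$ norm as $f$. Its profile $G=\eps^3f(\eps^2t,\eps x_h,x_3)$ satisfies $\|G\|_{L^1_t(H^m)}\le\|f\|_{L^1_t(H^m)}$. It remains to take $\delta$ small.
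\end{proof}

\subsection{Blowup without force}
Let $Z$ be the space of real divergence free fields in $C_0(\R^3)$, with the supremum norm. The kernel of $e^{t\Delta}\PP\dv$ has $L^1$ norm $Ct^{-1/2}$. Thus mild solutions define a local flow on $Z$ which depends smoothly on the datum (see for instance \cite{KNSS}). It extends $S(t)$.

The class $\cF$ is dense in $Z$. Indeed, any $f\in Z$ is a uniform limit of fields in $Z$ with spectrum in an annulus. Such a field satisfies $f=\PP\phi(D)f$ with $\phi\in C_c^\infty(\R^3\setminus\{0\})$ real and even. The operator $\PP\phi(D)$ is bounded on $L^\infty$ and maps real $C_c^\infty$ fields into $\cF$.

Assume (H) and put $f_0=\mathcal U(-1)$. Then $f_0\ne0$, since otherwise self-similarity and uniqueness would give $\mathcal U=0$.

\begin{lem}\label{stable}
There are a splitting $Z=Z_s\oplus Z_u$ into closed subspaces with $\dim Z_u<\infty$, and a continuous map $\Gamma$ from a neighborhood of $0$ in $Z_s$ to $Z_u$ with $\Gamma(0)=0$, having the following property. For each $z$ in that neighborhood, the solution with datum $f_0+z+\Gamma(z)$ exists on $[0,1)$ and is unbounded as $t\to1$.
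\end{lem}
\begin{proof}
Let $t_1=1-\beta^{-2}$. The renormalization map
$$\mathcal G(f)(x)=\beta^{-1}Q\,\big(S(t_1)f\big)(\beta^{-1}Q^Tx)$$
is smooth near $f_0$, and $\mathcal G(f_0)=f_0$ by (H). The derivative of $S(t_1)$ at $f_0$ is
$$z\longmapsto e^{t_1\Delta}z-\int_0^{t_1}e^{(t_1-t)\Delta}\PP\dv\big(\mathcal U(t-1)\otimes z(t)+z(t)\otimes\mathcal U(t-1)\big)\,dt,$$
where the linearized solution obeys $\|z(t)\|_Z\le C\|z\|_Z$.

The integral defines a compact operator. Its part over $(t_1-\delta,t_1)$ has norm $O(\delta^{1/2})$. In the remaining part the kernels form a compact subset of $L^1$, and $\mathcal U(t-1)$ tends to zero at infinity uniformly in $t$. So this part maps the unit ball to a set that is equicontinuous and uniformly small at infinity.

Therefore $B=D\mathcal G(f_0)$ is the sum of a compact operator and an operator of norm at most $\beta^{-1}$. Its spectrum in $\{|\cdot|>\beta^{-1}\}$ consists of isolated eigenvalues of finite multiplicity. Choose $\varrho\in(\beta^{-1},1)$ such that the circle of radius $\varrho$ avoids the spectrum. Let $\Pi_s$ and $\Pi_u$ be the spectral projections for the inside and the outside of this circle, with ranges $Z_s$ and $Z_u$. Then $\dim Z_u<\infty$, and $B$ is invertible on $Z_u$.

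Write $\mathcal G(f_0+z)=f_0+Bz+\mathcal N(z)$. For small $z\in Z_s$, consider
$$z_n=B^nz+\sum_{i<n}B^{n-1-i}\Pi_s\mathcal N(z_i)-\sum_{i\ge n}(B|_{Z_u})^{n-1-i}\Pi_u\mathcal N(z_i),\qquad n\ge0 .$$
Since $\mathcal N(0)=0$ and $D\mathcal N(0)=0$, the right side is a contraction on a small ball for the norm $\sup_n\varrho^{-n}\|z_n\|_Z$. The fixed point depends continuously on $z$. It satisfies $\Pi_sz_0=z$ and $f_0+z_{n+1}=\mathcal G(f_0+z_n)$. Put $\Gamma(z)=\Pi_uz_0$. By scaling and rotation invariance, the solution $u$ with datum $f_0+z_0$ exists on $[0,1)$, and
$$\|u(1-\beta^{-2n})\|_{L^\infty}=\beta^n\|f_0+z_n\|_{L^\infty}\longrightarrow\infty .\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tC}]
Let $K$ be the closed unit ball of $Z_u$. Since $\cF$ is dense in $Z$, the map $\xi\mapsto f_0+\xi$ on $K$ is a uniform limit in $Z$ of finite dimensional families. These are attainable by Lemma \ref{all}, and $W_\sigma\subset Z$. So for any $\delta>0$ there are $T\ge0$ and a family $u_0:K\to\cD$ such that
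$$S(T)u_0(\xi)=f_0+\xi+d(\xi),\qquad\sup_K\|d\|_Z<\delta,$$
with $d$ continuous. For small $\delta$,
$$\xi\longmapsto\Gamma(\Pi_sd(\xi))-\Pi_ud(\xi)$$
is a continuous map of $K$ into itself. By Brouwer's theorem it has a fixed point $\xi_*$; if $Z_u=\{0\}$, take $\xi_*=0$. With $z=\Pi_sd(\xi_*)$ we obtain
$$S(T)u_0(\xi_*)=f_0+z+\Gamma(z).$$
By Lemma \ref{stable}, the solution with datum $u_0(\xi_*)\in\cD$ is smooth on $[0,T+1)$ and unbounded as $t\to T+1$. For every small $\eps$, the profile \eqref{profile} satisfies \eqref{small}, and the solution with datum \eqref{data} blows up at time $\eps^{-2}(T+1)$. Since $\rho$ and $\eta$ are arbitrary, the choice $m=4$ shows that Theorem \ref{tCGP} fails on $\R^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Agrachev and A. Sarychev, \textit{Navier--Stokes equations: controllability by means of low modes forcing}, J. Math. Fluid Mech., 7, 108--152 (2005).

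\bibitem{AB} L. Alp\"oge and T. Buckmaster, announcement of unforced Type I blowup for the Navier--Stokes equations (2026), as reported in \cite[Section 1.3]{LR}.

\bibitem{BLT} D. Barnes, S. Liew and E. Titi, \textit{The Bardos--Tartar conjecture for the Navier--Stokes equations}, arXiv:2610.21530.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \textit{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal., 255, 2233--2247 (2008).

\bibitem{Ch} J.-Y. Chemin, \textit{Le syst\`eme de Navier--Stokes incompressible soixante dix ans apr\`es Jean Leray}, S\'emin. Congr., 9, 99--123 (2004).

\bibitem{CG} J.-Y. Chemin and I. Gallagher, \textit{Large, global solutions to the Navier--Stokes equations, slowly varying in one direction}, Trans. Amer. Math. Soc., 362, 2859--2873 (2010).

\bibitem{CGP} J.-Y. Chemin, I. Gallagher and M. Paicu, \textit{Global regularity for some classes of large solutions to the Navier--Stokes equations}, Ann. of Math., 173, 983--1012 (2011).

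\bibitem{CHL} Y. Chen, B. Han and Z. Lei, \textit{Global regularity to the Navier--Stokes equations for a class of large initial data}, arXiv:1503.05659.

\bibitem{CH} A. Cheskidov and H. Hou, \textit{Global existence of smooth solutions to the Navier--Stokes equations for initial data with infinite energy}, arXiv:2610.18797.

\bibitem{CP} M. P. Coiculescu and S. Palasek, \textit{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv:2503.14699.

\bibitem{CDMV} M. Colombo, M. Dolce, R. Montalto and P. Ventura, \textit{Long-wave instability of periodic shear flows for the 2D Navier--Stokes equations}, arXiv:2509.18070.

\bibitem{CFKM} P. Constantin, C. Foias, I. Kukavica and A. Majda, \textit{Dirichlet quotients and 2D periodic Navier--Stokes equations}, J. Math. Pures Appl., 76, 125--153 (1997).

\bibitem{DF} B. Dubrulle and U. Frisch, \textit{Eddy viscosity of parity-invariant flow}, Phys. Rev. A, 43, 5355--5364 (1991).

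\bibitem{FK} H. Fujita and T. Kato, \textit{On the Navier--Stokes initial value problem I}, Arch. Rational Mech. Anal., 16, 269--315 (1964).

\bibitem{GIP} I. Gallagher, D. Iftimie and F. Planchon, \textit{Asymptotics and stability for global solutions to the Navier--Stokes equations}, Ann. Inst. Fourier, 53, 1387--1424 (2003).

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \textit{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math., 203, 83--105 (2009).

\bibitem{KT} H. Koch and D. Tataru, \textit{Well-posedness for the Navier--Stokes equations}, Adv. Math., 157, 22--35 (2001).

\bibitem{LR} Z. Lei and X. Ren, \textit{A simplified proof of finite-time blowup of Navier--Stokes with smooth forcing}, arXiv:2611.41379.

\bibitem{Le} J. Leray, \textit{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math., 63, 193--248 (1934).

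\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \textit{On the implosion of a compressible fluid II: singularity formation}, Ann. of Math., 196, 779--889 (2022).

\bibitem{MS} L. D. Meshalkin and Ya. G. Sinai, \textit{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech., 25, 1700--1705 (1961).

\bibitem{OA} OpenAI, \textit{Finite time blowup for Navier--Stokes}, manuscript, September 2026.

\bibitem{PZp} M. Paicu and P. Zhang, \textit{Global solutions to the 3-D incompressible anisotropic Navier--Stokes system in the critical spaces}, Comm. Math. Phys., 307, 713--759 (2011).

\bibitem{PZ} M. Paicu and Z. Zhang, \textit{Global regularity for the Navier--Stokes equations with some classes of large initial data}, Anal. PDE, 4, 95--113 (2011).

\bibitem{PZ2} M. Paicu and Z. Zhang, \textit{Global well-posedness for 3D Navier--Stokes equations with ill-prepared initial data}, J. Inst. Math. Jussieu, 13, 395--411 (2014).

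\bibitem{Pa} S. Palasek, \textit{Arbitrary norm growth in the 3D Navier--Stokes equations}, arXiv:2509.18595.

\end{thebibliography}
\end{document}
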